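# Strategyproof multi-hospital kidney exchange: a deterministic mechanism for 2-cycles and an impossibility for 3-cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashlagi, Fischer, Kash and Procaccia conjectured in 2010 that, with three or more hospitals, no deterministic strategyproof mechanism for pairwise kidney exchange has a constant approximation ratio. We disprove this for every fixed number n of hospitals. Our mechanism has ratio 4 for n = 3 and O(n²) in general. Its boosted offers resemble those of Colini-Baldeschi, Klumper, Schäfer and Tsikiridis, in a setting without predictions. We also settle the question of longer exchanges: once 3-cycles are allowed, no strategyproof mechanism has a finite ratio, even with randomization and only two hospitals.

## 1. Introduction

### Model

We use the model of [1]. An instance is a finite directed graph G whose vertices are partitioned into sets V₁, …, Vₙ owned by n hospitals. Each hospital has an infinite supply of vertex names, and mechanisms may depend on names.

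An *exchange* is a directed cycle of length between 2 and L. It is *internal* if it lies in one Vᵢ. A *packing* M is a set of vertex-disjoint exchanges. The utility uᵢ(M) is the number of vertices of Vᵢ that M covers.

A mechanism f maps each instance to a packing, possibly at random. Hospital i may hide any set X ⊆ Vᵢ. The packing f(G−X) is then carried out, after which i may add internal exchanges among its hidden and uncovered vertices. The mechanism is *strategyproof* if this never gives i expected utility above 𝔼uᵢ(f(G)). It has *ratio* α if, on every instance, it covers in expectation at least 1/α times the maximum possible number of vertices.

For L = 2 we regard G as undirected, so packings are matchings. We write ν(G) for the size of a maximum matching, and x⁺ for max(x,0).

### Previous results

For L = 2, Ashlagi, Fischer, Kash and Procaccia [1] proved a deterministic lower bound of 2 and matched it for two hospitals. They also gave a randomized mechanism of ratio 2 for every n. They called the deterministic case with at least three hospitals their "most enigmatic gap" and conjectured that no constant ratio is possible.

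Esfandiari and Kortsarz [2] record the conjecture as applying "even for three agents". They give a deterministic mechanism of ratio 2 under which hiding gains at most 2⌈log₂ n⌉. To my knowledge, no finite ratio was known for an exactly strategyproof deterministic mechanism for any n ≥ 3. For randomized mechanisms with two hospitals, Caragiannis, Filos-Ratsikas and Procaccia [3] prove an upper bound of 3/2 and a lower bound of 5/4.

The case L ≥ 3 is posed as an open direction in [1]. Ashlagi and Roth [4] show that individual rationality alone can cost a factor L−1. Blum and Gölz [5] prove lower bounds for chains of unbounded length. I know of no earlier super-constant lower bound for fixed L. (I could not consult the text of the recent preprint [8] on 2-exchange systems.)

### New results

**Theorem 1.** Let L = 2 and n ≥ 3. There is a deterministic, polynomial-time, strategyproof mechanism with ratio 4 if n = 3, and ratio 8 + 7(n−1)(n−2) if n ≥ 4.

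More precisely, let T = maxᵢ ν(G[Vᵢ]). The output M satisfies |M| ≥ T and

- ν(G) ≤ 2|M| + 2T if n = 3,
- ν(G) ≤ 8|M| + 7(n−1)(n−2)T if n ≥ 4.

**Theorem 2.** Let L ≥ 3 and n ≥ 2. No strategyproof mechanism, deterministic or randomized, has a finite ratio, regardless of running time.

Together with the two-hospital mechanism of [1], these give a dichotomy. For each fixed n ≥ 2, a strategyproof constant-factor approximation exists if and only if L = 2, whether or not randomization is allowed.

### The idea

Colini-Baldeschi, Klumper, Schäfer and Tsikiridis [6] boost the offers made along a predicted matching. The boost changes the mechanism's decisions but not the agents' utilities. The welfare it destroys is charged to boosted edges that appear in the output [6, Lemma 4.1].

Here, a hospital's internal matching plays a role similar to that of the prediction. In our construction, hiding can help a hospital only if it shrinks this matching, and then only by a bounded amount per edge lost. We therefore boost a hospital's offers by a multiple of its internal matching number, so that the lost boost cancels the gain. The welfare cost is charged to internal edges in the output. As in [6], we also use a greedy scan in an order that the reports cannot change.

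Theorem 2 uses a separate argument.

## 2. The mechanism

Let νᵢ = ν(G[Vᵢ]) and T = maxᵢ νᵢ. The *leader* d is the hospital of least index with ν_d = T. An edge that is not internal is a *cross edge*.

Fix an order on all pairs of vertex names. Ties between two matchings are broken in favour of the one containing the first edge of their symmetric difference.

**If T = 0,** output the maximum matching selected by this rule. Otherwise run the following two stages.

**Stage 1.** Let G_d consist of all internal edges and all cross edges with an end in V_d. For a matching B of G_d, let s_j(B) count its cross edges with an end in V_j. Choose the matching A of G_d that lexicographically maximizes, first, the number of internal edges, and then the numbers s_j for j ≠ d in increasing order of j. This is the mechanism Match_Π of [1] for the partition separating d from the others.

Let R be the set of vertices outside V_d that A leaves uncovered. The graph G[R] has no internal edges.

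**Stage 2.** Each pair of non-leaders k, l has an *offer* m_kl = m_lk.

- If n = 3, set m_kl = ν(G[R]) and γ = c = 1.
- If n ≥ 4, set γ = 2 and c = 4. Make a left and a right copy of each vertex of R. For each edge uv of G[R] with u ∈ V_k, v ∈ V_l and k < l, join the left copy of u to the right copy of v. The *type* of this edge is the interval [k,l]. Scan these edges by increasing k, then decreasing l, then by names, and build a matching N greedily. Let m_kl be the number of edges of type [k,l] in N.

Define the boosted offers and the quotas by

$$\theta_{kl}=m_{kl}+\gamma(\nu_k+\nu_l),\qquad z_{kl}=\left\lfloor \frac{(\theta_{kl}-2\gamma T)^+}{c}\right\rfloor .$$

Output A together with a matching of G[R] that has exactly z_kl edges between V_k and V_l, for every pair k, l.

**Lemma 3.** Such a matching exists and can be found in polynomial time.

*Proof.* Since ν_k + ν_l ≤ 2T, we have c·z_kl ≤ m_kl. This settles n = 3.

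For n ≥ 4, view the edges of N in G. Each vertex meets at most one edge to a higher hospital and at most one to a lower hospital. There is no cycle, since a vertex of its lowest hospital would have two edges going up. So N is a union of disjoint paths. The conflicts between consecutive edges of these paths split into two matchings K₁, K₂ on the ground set N.

Choose z_kl disjoint groups of four edges of each type [k,l], and split each group into two pairs. The pairs and K₁ form a union of two matchings, hence a bipartite graph. Keeping one colour class leaves one edge of each pair and no K₁-conflict. Now pair the two survivors of each group and repeat with K₂. One edge of each group remains, and there are no conflicts. ∎

The lexicographic objectives, including tie-breaking, can be encoded by additive edge weights with polynomially many bits. So the mechanism runs in polynomial time.

## 3. Proof of Theorem 1

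### 3.1 Approximation

If T = 0, the output is optimal. Let T ≥ 1, and let Z be the sum of the quotas. Then |M| = |A| + Z ≥ T. Since A is a maximal matching of G_d, every edge of G either meets A or lies in G[R]. Thus

$$\nu(G)\le 2|A|+\nu(G[R]).$$

For n = 3 we have ν(G[R]) ≤ Z + 2T, so ν(G) ≤ 2|M| + 2T.

For n ≥ 4, the matching N is maximal in a graph that has a matching of size ν(G[R]). Also m_kl ≤ 4z_kl + 4T + 3 ≤ 4z_kl + 7T. Hence

$$\nu(G[R])\le 2\sum_{k<l}m_{kl}\le 8Z+7(n-1)(n-2)T.$$

This gives the stated bounds.

### 3.2 Hiding in Stage 1

**Lemma 4.** Suppose additive weights rank the matchings of a graph H strictly. Let B and B′ be the best matchings of H and H−x. If B does not cover x, then B′ = B. Otherwise their covered sets differ at x and at exactly one other vertex.

*Proof.* Suppose a component of B△B′ avoids x. Switching it in either matching gives a matching of the same graph, and one of the two switches is an improvement. This is impossible. So B△B′ is empty or a single path ending at x. ∎

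This proves strategyproofness when T = 0. There are no internal edges, so T remains 0 after hiding and nothing can be matched privately. Hide the vertices one at a time. Each step either changes nothing, or costs the hospital one covered vertex and gains it at most one.

From now on, T ≥ 1 in the true instance. Call a matching of G_d *full* if it has ν_j internal edges in every V_j. The matching A is full, and every full matching satisfies u_j = 2ν_j + s_j for all j.

If a non-leader hides vertices, d and T do not change. We use primes for quantities computed after hiding. The next lemma is essentially the strategyproofness of Match_Π from [1]. We include a proof for completeness.

**Lemma 5.**

(a) If a matching B of G has ν_j internal edges in V_j for every j ≠ d, then u_d(B) ≤ u_d(A).

(b) Suppose k ≠ d hides vertices, and B is a matching obtained from A′ by adding internal edges of k. Then u_k(B) ≤ 2ν_k + min{s_k(A), s_k(A′)}.

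*Proof.* We need two facts.

*Repair.* Let B be a matching of G_d with ν_j internal edges in V_j for every j ≠ i. Augment its internal matching in G[Vᵢ] until that matching is maximum. Delete any cross edge at a vertex that becomes internally covered. The result B° is full. Every covered vertex of Vᵢ stays covered, so uᵢ(B°) ≥ uᵢ(B). Cross edges that avoid Vᵢ are unchanged.

*Prefix optimality.* For every initial segment J of the non-leaders, A maximizes Σ_{j∈J} s_j among full matchings.

To see this, suppose a full matching B has a larger sum. Delete from A and B all cross edges to non-leaders outside J, obtaining A_J and B_J. Since |B_J| > |A_J|, some component P of A_J△B_J is an augmenting path for A_J. The matchings A_J△P and B_J△P together have 2ν_j internal edges in each V_j, and neither has more than ν_j. So both are full. Now A_J△P covers every vertex that A_J covers. Hence no s_j with j ∈ J decreases, while their sum increases. This contradicts the choice of A.

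For (a), delete the edges of B outside G_d and repair with i = d. Then apply prefix optimality to the set of all non-leaders.

For (b), the bound 2ν_k + s_k(A′) is immediate. Let J be the set of non-leaders before k. The maximum of Σ_{j∈J} s_j over full matchings is attained with no cross edge at V_k, so it does not depend on k's report. Repair B with i = k. Then A, A′ and B° all have the same sum over J. Prefix optimality for J ∪ {k} gives s_k(B°) ≤ s_k(A), and so u_k(B) ≤ 2ν_k + s_k(A). ∎

**The leader cannot gain.** Whatever d hides, the output contains ν_j internal edges of every other hospital j. This remains true if the leader changes or T drops to 0. So Lemma 5(a) applies to the final matching.

It remains to consider a non-leader k. Write s = s_k(A), s′ = s_k(A′) and δ = ν_k − ν′_k.

**Lemma 6.** Suppose k hides a single vertex x, so that δ ∈ {0,1}. Then R and R′ differ in at most one vertex, and:

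- If δ = 0, then R′ ⊆ R and s′ ≤ s. If they differ in a vertex outside V_k, then s′ = s−1.
- If δ = 1, then R′ ⊇ R and s′ ≤ s+1. If they differ in a vertex of V_k, then s′ = s.

*Proof.* If A does not cover x, then A′ = A, δ = 0 and R′ = R−x.

Otherwise, by Lemma 4, coverage changes at x and at one other vertex y. Every full matching satisfies

$$\sum_{j\ne d}u_j-u_d=2\sum_{j\ne d}\nu_j-2\nu_d .$$

So the left side changes by −2δ, of which x contributes −1. Also, s′−s equals 2δ plus the change in u_k.

If δ = 0, then y contributes +1. Either y ∉ V_d becomes covered, or y ∈ V_d becomes uncovered. We get s′ = s if y ∈ V_k, and s′ = s−1 otherwise.

If δ = 1, then y contributes −1. Either y ∉ V_d becomes uncovered, or y ∈ V_d becomes covered. We get s′ = s if y ∈ V_k, and s′ = s+1 otherwise. ∎

### 3.3 Hiding and the greedy offers

Let n ≥ 4. Write m_k(R) for the vector (m_kl)_l computed from R. For a vector v, put ‖v‖₊ = Σ_l v_l⁺. This function is subadditive.

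**Lemma 7.** Let y ∈ R and v = m_k(R−y) − m_k(R).

- If y ∈ V_k, then ‖v‖₊ = 0 and ‖−v‖₊ ≤ 2.
- If y ∉ V_k, then ‖v‖₊ ≤ 1 and ‖−v‖₊ ≤ 1.

*Proof.* Delete the two copies of y one at a time. Consider the deletion of one node q, and the symmetric difference of the greedy matchings before and after it.

An edge of this difference that avoids q was rejected in one run, because of an earlier adjacent edge that also lies in the difference. Hence the difference is empty or a single path e₁, e₂, … that starts at q and follows the scanning order. Its odd edges are lost and its even edges are gained.

Consecutive edges share a node. By the scanning order, the type of each edge is therefore contained in the type of its predecessor. Intervals [j,k] and [k,l] are never nested. So the edges whose types have endpoint k form one segment of the path, and k is on the same side in all of them. Say it is on the left. The other case is symmetric.

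Two consecutive edges of the segment that share a right node have the same type, so their effects on m_k cancel. Shared nodes alternate between the sides. Thus only the first and last edges of the segment can remain uncancelled. If two remain, the segment has an even number of edges, so one is lost and one is gained. The deletion therefore causes at most one unit of increase and at most one unit of decrease in m_k.

If y ∈ V_k, the segment starts with e₁, and the cancelling pairs are (e₁,e₂), (e₃,e₄), and so on. Only a lost edge can remain. Summing over the two deletions proves the first claim.

If y ∈ V_j with j ≠ k, deleting its left copy affects only types within [j,n]. Deleting its right copy affects only types within [1,j]. So at most one of the two deletions affects m_k. ∎

### 3.4 The boost cancels the gain

Let k ≠ d hide an arbitrary set, and put z_k = Σ_l z_kl. We claim that

$$z'_k\le z_k+(s-s')^+. \tag{1}$$

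For n = 3, hide the vertices one at a time. By Lemma 6, R gains at most δ vertices, so m′_kl ≤ m_kl + δ. The boost falls by δ. Hence θ′_kl ≤ θ_kl and z′_k ≤ z_k.

For n ≥ 4, we first show

$$\|m'_k-m_k\|_+ +(s'-s)\le 2\delta. \tag{2}$$

For a single hidden vertex, Lemmas 6 and 7 give the following upper bounds.

| δ | Change in R | ‖m′_k − m_k‖₊ | s′−s |
|---|---|---|---|
| 0 | none, or loses a vertex of V_k | 0 | 0 |
| 0 | loses another vertex | 1 | −1 |
| 1 | gains a vertex of V_k | 2 | 0 |
| 1 | none, or gains another vertex | 1 | 1 |

Each row satisfies (2). Summing over single deletions proves (2) in general.

On the integers, x ↦ ⌊x⁺/4⌋ is nondecreasing and 1-Lipschitz. Every boost of k falls by 2δ, while T is unchanged. Therefore

$$z'_k-z_k\le\sum_l(m'_{kl}-m_{kl}-2\delta)^+\le\big(\|m'_k-m_k\|_+-2\delta\big)^+\le(s-s')^+ .$$

This proves (1).

Finally, take the matching obtained after k hides and matches privately. Remove its Stage 2 edges and apply Lemma 5(b). Together with (1), this bounds k's utility by

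$$2\nu_k+\min\{s,s'\}+z'_k\le 2\nu_k+s+z_k .$$

The right side is k's truthful utility. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

Fix L ≥ 3. We may take n = 2, leaving any other hospitals empty.

A *market* is an instance in which the exchanges involving both hospitals are pairwise disjoint 2-cycles. We call these *swaps*. A set function is *Lipschitz* if adding or removing one element changes it by at most 1.

We first show that internal 3-cycles can encode any Lipschitz preference. We then give the two hospitals opposite preferences over two markets. Strategyproofness forces the mechanism to achieve a higher score in the combined market than it guarantees in either part. Repeating this pushes a bounded score past its maximum.

### 4.1 Encoding preferences

**Lemma 8.** Let G be a market, let W = Vᵢ, and let ℓ: 2^W → ℤ≥0 be Lipschitz. We can add vertices to hospital i, including a vertex w\* for each w ∈ W, and add arcs incident to new vertices, so that every new exchange is internal to i and the following holds for some constant U.

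For a packing, let C ⊆ W be the set of vertices covered by old exchanges. Let Ĉ = {w : w\* is covered} and λ = U − uᵢ. Then:

(a) Every packing has λ ≥ ℓ(C) and λ ≥ |C△Ĉ|.

(b) Every packing of old exchanges can be extended by new exchanges to one with λ = ℓ(C).

*Proof.* We use the truth-setting gadget from the standard reduction to 3-dimensional matching [7].

A *ring* for a nonempty vertex set E consists of 2L|E| new vertices r₁, r₂, … in cyclic order, with a *link* between each consecutive pair. Assign the members of E to the indices a = 1, 2L+1, 4L+1, …. If v is assigned to a, the link at a is the 3-cycle r_a → r_{a+1} → v → r_a. Every other link is a 2-cycle.

A cycle of length at most L cannot go around a ring, nor pass through it between distinct members of E. So the links are the only exchanges that meet ring vertices. Each link covers two ring vertices, so a ring always has an even number of uncovered vertices. A fully covered ring has exactly two possible states. It is *on* if it uses the odd links, which cover all of E. It is *off* if it uses the even links, which cover none of E.

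Let K = max ℓ. For each w ∈ W, add vertices y_w, w°, w\* and w¹, …, w^K. For 1 ≤ j ≤ K, add vertices h_j and p_j. Add a ring for each of the following sets:

- E_w = {w, y_w, w°, w¹, …, w^K}, for w ∈ W;
- E′_w = {y_w, w\*}, for w ∈ W;
- E_{j,Y} = {h_j} ∪ {w^j : w ∈ Y}, together with p_j if ℓ(Y) < j, for 1 ≤ j ≤ K and Y ⊆ W.

Choose U so that λ is the number of uncovered vertices of hospital i, minus |W|.

For (b), switch on E_w for w ∉ C, E′_w for w ∈ C, and E_{j,C} for every j. Switch all other rings off. The uncovered vertices are one of w°, w\* for each w, and the p_j with j ≤ ℓ(C).

For (a), let the *block* of w consist of w, y_w, w°, w\* and the ring vertices for E_w and E′_w. These two rings cannot both be on, so every block has an uncovered vertex. Call w *good* if its block has exactly one.

If w is good, both rings are fully covered and exactly one is on. The uncovered vertex is w° or w\*, so w is covered. Hence the following are equivalent for good w: w ∈ C; E_w is off; w\* is covered. Let b be the number of w ∈ W that are not good. Then |C△Ĉ| ≤ b.

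Let *layer* j consist of h_j, p_j, all the w^j, and the ring vertices for all the E_{j,Y}. Suppose it is fully covered. Because of h_j, exactly one E_{j,Y} is on. Because of p_j, we have ℓ(Y) < j. Because of the vertices w^j, the sets Y and C agree on every good w. So j > ℓ(Y) ≥ ℓ(C) − b.

Thus every layer j ≤ ℓ(C) − b has an uncovered vertex. Blocks and layers are disjoint, so λ ≥ b + (ℓ(C) − b)⁺. This gives both bounds. ∎

### 4.2 Certificates

Suppose f is strategyproof and has finite ratio α ≥ 1. Let S(G) be the random set of swaps that f chooses in a market G.

Choose an integer D with (5/4)^D > 2α. Set

$$\varepsilon_D=5^{-D}/8,\qquad \varepsilon_r=\varepsilon_{r+1}/(1000\alpha)\quad(0\le r<D).$$

Fix an integer t ≥ 4α/ε₀, and put μ_r = (5/4)^r · t/(2α).

A *certificate of level r* consists of:

- a market G;
- a Lipschitz *score* F from sets of swaps to [0,t], with F(∅) = 0;
- for i = 1, 2, a constant Uᵢ and a Lipschitz function eᵢ: 2^{Vᵢ} → [0,t].

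Call λᵢ = Uᵢ − uᵢ the *loss* of hospital i. We require three conditions.

**(C1)** If a packing uses the swaps S and covers exactly the subset Cᵢ of Vᵢ, then |eᵢ(Cᵢ) − F(S)| ≤ 5^r λᵢ. In particular, λᵢ ≥ 0.

**(C2)** Some packing of internal exchanges of i has λᵢ ≤ 3ε_r t.

**(C3)** 𝔼F(S(G)) ≥ μ_r.

Condition (C1) lets a later gadget estimate the score from a hospital's own covered vertices. We need it because a hospital cannot undo internal exchanges chosen by the mechanism.

We show by induction that certificates of each level r ≤ D exist and can avoid any given finite set of names. Since μ_D > t, this contradicts (C3) and proves the theorem.

### 4.3 Level 0

Let G₀ consist of t disjoint swaps and nothing else. Then 𝔼|S(G₀)| ≥ t/α.

Apply Lemma 8 with ℓ(C) = ⌈ε₀(t − |C|)⌉, first to hospital 1 to obtain G₁, and then to hospital 2 to obtain G. Let F(S) = |S|, and let eᵢ count the covered starred vertices of hospital i. Here |C| = |S|, so Lemma 8 gives (C1) and (C2).

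In G₁, hospital 1 can hide its new vertices and then use Lemma 8(b). Its expected loss is then at most ε₀(t − 𝔼|S(G₀)|) + 1. By Lemma 8(a), its truthful expected loss is at least ε₀(t − 𝔼|S(G₁)|). Strategyproofness gives 𝔼|S(G₁)| ≥ 𝔼|S(G₀)| − 1/ε₀.

The same argument for hospital 2 gives 𝔼|S(G)| ≥ t/α − 2/ε₀ ≥ μ₀. This is (C3).

### 4.4 From level r to level r+1

Take two level-r certificates on disjoint markets G^P and G^Q, with swap sets P and Q. We mark their data by superscripts. Write

$$\varepsilon=\varepsilon_{r+1},\qquad \kappa=5^r,\qquad \Lambda=3\varepsilon_rt,\qquad \beta=2\Lambda+1 .$$

Our choice of parameters gives 2εκ ≤ 1/4 and β ≤ 7ε_r t = 7εt/(1000α).

For x, y ∈ [0,t], define

$$g_1(x,y)=2(x-y)^++(y-x)^+,\qquad g_2(x,y)=g_1(y,x).$$

These functions take values in [0,2t] and are 2-Lipschitz in each argument. For S ⊆ P ∪ Q, put

$$g_i(S)=g_i\big(F^P(S\cap P),F^Q(S\cap Q)\big),\qquad F(S)=\big|F^P(S\cap P)-F^Q(S\cap Q)\big|.$$

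Then F is Lipschitz, takes values in [0,t] and vanishes on ∅. Moreover g₁(S) + g₂(S) = 3F(S).

For C ⊆ Vᵢ^P ∪ Vᵢ^Q, with parts C^P and C^Q, let ρᵢ(C) = Uᵢ^P + Uᵢ^Q − |C|. Define

$$\ell_i(C)=\left\lceil \tfrac12\rho_i(C)^+ +\varepsilon\Big(2t-g_i\big(e_i^P(C^P),e_i^Q(C^Q)\big)\Big)\right\rceil .$$

This function is nonnegative. It is Lipschitz because 1/2 + 2ε ≤ 1.

Suppose a packing of the disjoint union of G^P and G^Q uses the swaps S and covers exactly C in hospital i. Then ρᵢ(C) is the sum of the two old losses. By (C1), the gᵢ-term above differs from gᵢ(S) by at most 2κρᵢ(C). Hence

$$\tfrac14\rho_i(C)+\varepsilon(2t-g_i(S))\;\le\;\ell_i(C)\;\le\;\rho_i(C)+\varepsilon(2t-g_i(S))+1. \tag{3}$$

Obtain G from the disjoint union by applying Lemma 8 to each hospital i with ℓᵢ. Let Uᵢ be the constant from the lemma. Define eᵢ from the covered new starred vertices by

$$e_i=\big|e_i^P(\hat C^P)-e_i^Q(\hat C^Q)\big|.$$

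This function is Lipschitz and takes values in [0,t].

**Condition (C1).** By Lemma 8(a) and (3), we have |C△Ĉ| ≤ λᵢ and ρᵢ(C) ≤ 4λᵢ. Therefore

$$|e_i-F(S)|\le|C\triangle\hat C|+\kappa\rho_i(C)\le(1+4\kappa)\lambda_i\le5^{r+1}\lambda_i .$$

**Condition (C2).** Combine the two old internal packings from (C2) and extend them by Lemma 8(b). By (3), the loss is at most β + 2εt ≤ 3εt.

**Condition (C3).** Let G′ be obtained from G when hospital 1 reports only V₁^P. If hospital 2 then reports only V₂^P, the result is G^P. We claim that

$$\mathbb E\,g_i(S(H))\ge \mathbb E\,g_i(S(H'))-\beta/\varepsilon \tag{4}$$

for (i, H, H′) = (1, G, G′) and for (i, H, H′) = (2, G′, G^P).

In both cases, hospital i has all its vertices in H and only Vᵢ^P in H′. The exchanges that meet Vᵢ^P in H′ are exactly those that meet it in G^P. In H′, hospital i could hide everything and use the packing from (C2). So strategyproofness gives 𝔼λᵢ^P ≤ Λ for the output f(H′).

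Now suppose the true instance is H. Hospital i can report only Vᵢ^P, add the packing from (C2) on Vᵢ^Q, and finish with Lemma 8(b). By (3), its expected loss is at most

$$\beta+\varepsilon\big(2t-\mathbb E\,g_i(S(H'))\big).$$

By Lemma 8(a) and (3), its truthful expected loss is at least ε(2t − 𝔼gᵢ(S(H))). Strategyproofness now gives (4).

Only swaps from P exist in G′ and G^P. On subsets of P we have g₁ = 2F^P and g₂ = F^P. The case i = 2 of (4) therefore gives 𝔼F^P(S(G′)) ≥ μ_r − β/ε. The case i = 1 then gives

$$\mathbb E\,g_1(S(G))\ge2\mu_r-3\beta/\varepsilon .$$

Interchanging the two hospitals, and interchanging P with Q, gives the same bound for g₂. Since g₁ + g₂ = 3F,

$$\mathbb E\,F(S(G))\ge\frac43\mu_r-\frac{2\beta}{\varepsilon}\ge\frac43\mu_r-\frac{14t}{1000\alpha}\ge\frac54\mu_r=\mu_{r+1}.$$

The last inequality uses μ_r ≥ t/(2α). This completes the induction and proves Theorem 2. ∎

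The approximation guarantee was used only on G₀. So for every η > 0, every strategyproof mechanism achieves less than an η fraction of the optimum on some instance consisting only of disjoint 2-cycles.

## 5. What remains open

The ratio in Theorem 1 does not depend on the number of patients, but it grows with the number of hospitals. I do not determine whether a single constant works deterministically for all n. For three hospitals, the optimal deterministic ratio lies between 2 and 4.
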